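\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\dv}{\operatorname{div}}

\title{Calabi's problem for closed $(n-1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a closed $(n-1)$-form on a closed $n$-manifold is
harmonic for some metric if and only if it is transitive and is
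harmonic for some metric near its zero set. Nothing is assumed about
the zero set. This is the counterpart in degree $n-1$ of the theorem
of Calabi and Volkov on 1-forms. We also show that the statement
fails in every finite class of differentiability, and that it fails if
harmonicity near the zero set is replaced by harmonicity near each
point.
\end{abstract}

In 1969 Calabi \cite{calabi} asked which closed forms on a closed
manifold are harmonic with respect to some Riemannian metric. For
1-forms with nondegenerate zeroes he found that two conditions are
necessary and sufficient. The first is that a suitable metric exist
near the zero set. The second, called transitivity, is that every
other point lie on a closed submanifold on which the form restricts to
a volume form. Volkov \cite{volkov} extended this theorem to 1-forms
with arbitrary zero sets. The criterion does not extend to all
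degrees, as is shown by an example of Latschev, presented in
\cite{volkov}, with a 2-form on a 4-manifold.

The other degree in which one expects Calabi's criterion to hold is
$n-1$. There it was proved by Honda \cite{honda} for forms with
nondegenerate zeroes, and a proof for forms without zeroes is given by
Fran\c{c}a and Mercuri \cite{franca-mercuri}. See \cite{bande} for a
recent account of the subject. The case of a general zero set has
remained open, and in this paper we settle it. The difficulty is that
the zero set can be a wild compact set which carries one dimensional
cohomology. We need to know that the Hodge dual 1-form has no periods
there. This turns out to be true for smooth metrics, and false for
metrics of class $C^r$.

The paper is arranged as follows. In \S\ref{sec:intro} we give the
definitions, state Theorems A, B and C, and describe the arguments.
The statement about periods, Theorem B, is proved in
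\S\ref{sec:exact}. In \S\ref{sec:char} we use it to prove the
characterization, Theorem A, and to determine the possible cohomology
classes of the Hodge dual. In \S\ref{sec:examples} we construct the
counterexamples of Theorem C. Some remaining questions are listed in
\S\ref{sec:conclusion}. Appendix~\ref{app:linear} contains the linear
algebra that we need.

\section{Intrinsically harmonic forms}
\label{sec:intro}

\subsection{Setup and definitions}

Let $M$ be a closed connected oriented manifold of dimension $n\ge 3$.
(When $n=2$, an $(n-1)$-form is a 1-form and \cite{volkov} applies.)
Everything is $C^\infty$ unless we say otherwise. Let $\omega$ be a
closed $(n-1)$-form which is not identically zero, and let $Z$ be its
zero set.

\begin{definition}
\label{def:main}
The form $\omega$ is {\bf intrinsically harmonic} on an open set $U$
if $d{*_g}\omega=0$ for some metric $g$ on $U$. If $U$ is not
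mentioned, then $U=M$. Following \cite{volkov}, we call $\omega$ {\bf
locally intrinsically harmonic} if it is intrinsically harmonic on
some open neighborhood of $Z$.

A {\bf transversal} is a compact embedded hypersurface $S\subset M$
without boundary on which $\omega$ restricts to a volume form. The
form $\omega$ is {\bf transitive} if every point of $M\setminus Z$
lies on a transversal.
\end{definition}

\subsection{The associated flow}

Fix a volume form $\Omega$, and define a vector field $v$ by
$\omega=\iota_v\Omega$. Then $v$ is divergence free, its zero set is
$Z$, and a transversal is the same thing as a closed hypersurface
transverse to $v$. We always coorient transversals by $v$. Let
$\Phi_t$ denote the flow of $v$.

A {\bf dual form} for $v$ on an open set $U$ is a closed 1-form $\eta$
on $U$ such that
\[
\eta=hv:=h(v,\cdot)
\]
for some metric $h$ on $U$. A dual form vanishes on $Z$ and satisfies
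$\eta(v)>0$ elsewhere. The next two lemmas are standard, cf.\
\cite{calabi,honda}, and are proved in Appendix~\ref{app:linear}.

\begin{lemma}
\label{lem:star}
There is a bijection $g\leftrightarrow h$ from the set of metrics on
$U$ to itself, given by a pointwise conformal rescaling, such that
$\omega=*_g(hv)$. In particular $\omega$ is intrinsically harmonic on
$U$ if and only if $v$ has a dual form on $U$.
\end{lemma}

\begin{lemma}
\label{lem:glue}
Let $\eta$ be a closed 1-form on $M$ with $\eta(v)>0$ on $M\setminus
Z$. Suppose that $\eta=h_0v$ on a neighborhood of $Z$, for some metric
$h_0$ defined there. Then $\eta=hv$ for a metric $h$ on $M$ which
agrees with $h_0$ near $Z$.
\end{lemma}

The obstruction to finding a dual form will be an object of the
following kind. It is a relative version of the asymptotic cycles of
Schwartzman \cite{schwartzman} and Sullivan \cite{sullivan}.

\begin{definition}
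A {\bf null-homologous measure} is a nonzero positive Radon measure
$\mu$ on $M\setminus Z$, possibly of infinite mass, such that
\[
\int\theta(v)\,d\mu=0
\]
for every closed 1-form $\theta$ with compact support in $M\setminus
Z$.
\end{definition}

Taking $\theta$ exact, one sees that such a measure is invariant under
the flow.

\subsection{Statement of results and first examples}

\begin{thmA}
For a closed $(n-1)$-form $\omega$ on $M$, the following are
equivalent.
\begin{description}
\item{(a)} $\omega$ is intrinsically harmonic.
\item{(b)} $\omega$ is locally intrinsically harmonic and transitive.
\item{(c)} $\omega$ is locally intrinsically harmonic and has no
null-homologous measure.
\end{description}
When these hold, any metric near $Z$ making $\omega$ harmonic agrees,
on a smaller neighborhood of $Z$, with a metric on $M$ making $\omega$
harmonic.
\end{thmA}

Both the necessity and the sufficiency of (b) depend on the following
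fact.

\begin{thmB}
Let $\eta$ be a closed $C^\infty$ 1-form on a manifold, and let $Z$ be
a compact set on which $\eta$ vanishes. Then $\eta$ is exact on an
open neighborhood of $Z$.
\end{thmB}

If $\eta$ has integer periods, this is a quick consequence of Sard's
theorem, cf.\ \cite{fklz}. But we have no control over the periods of
a Hodge dual. Exactness near a compact set appears as a separate
condition in the theory of Lyapunov 1-forms \cite{fklz}, and an
analogous condition appears in a recent version of Calabi's theorem
for $\Z/2$ harmonic 1-forms \cite{chen-he-yan}.

We can also say which cohomology classes occur as Hodge duals of
$\omega$. Let $H_Z\subset H^1(M;\R)$ be the space of classes which
restrict to zero on some neighborhood of $Z$. Let $\mc{C}\subset
H^1(M;\R)$ be the set of classes of dual forms for $v$ on $M$.
Equivalently, $\mc{C}$ consists of the classes
$(-1)^{n-1}[*_g\omega]$, where $g$ makes $\omega$ harmonic. The next
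result extends the familiar description of the cone of cross sections
to a nonsingular flow \cite{schwartzman,fried}.

\begin{corollary}
\label{cor:cone}
Suppose $\omega$ is intrinsically harmonic. Then $\mc{C}$ is the
interior, in $H_Z$, of the convex cone spanned by the Poincar\'e duals
of transversals. In particular there is a metric for which $\omega$
is a constant multiple of $*dF$, with $F:M\to\R/\Z$ a harmonic map.
\end{corollary}

Our last result shows that two features of Theorem A cannot be
changed.

\begin{thmC}
Let $\Sigma$ be the closed oriented surface of genus two.
\begin{description}
\item{(a)} There is a smooth closed 3-form on $\Sigma\times T^2$ which
is transitive and is intrinsically harmonic on a neighborhood of each
point, but is not intrinsically harmonic.
\item{(b)} For each $r\ge 1$ there are a $C^r$ metric on $\Sigma\times
T^{r+4}$ and a closed and coclosed $C^r$ form of degree $n-1$, where
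$n=r+6$, which is not transitive.
\end{description}
\end{thmC}

\begin{example}
If $Z$ is empty, the local condition is vacuous, and Theorem A reduces
to the result of \cite{franca-mercuri} together with Schwartzman's
criterion for a cross section. If $Z$ is finite, Theorem B is just
the Poincar\'e lemma. This is the situation of \cite{honda}.
\end{example}

\begin{example}
Suppose $\omega$ is exact. Then $\int\theta(v)\,\Omega=
\int\theta\wedge\omega=0$ for every closed 1-form $\theta$, so $\Omega$
is a null-homologous measure. Thus (c) includes the obstruction coming
from Hodge theory.
\end{example}

\begin{example}
The zero sets in Theorem A can be complicated even when $n=3$. Let
$E$ be any closed subset of the circle, and let $u$ be a vector field
on the circle with zero set $E$. Lemma~\ref{lem:product}(a) below
produces a harmonic 2-form on $\Sigma\times S^1$ whose zero set
consists of two copies of $E$.
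\end{example}

\subsection{Outline of the arguments}

To pass from a local dual form to a global one, we must first extend
it to a closed form on $M$. If it is exact near $Z$, we can do this by
cutting off a primitive. Positivity on $v$ is then restored by adding
a closed form which vanishes near $Z$, and the Hahn--Banach theorem
shows that this is possible unless there is a null-homologous measure.
In the other direction, given a global dual form, we would like to
perturb it to have rational periods and take level sets as
transversals. The perturbation has to vanish near $Z$ if it is to
preserve positivity. Again this requires exactness near $Z$.

In the problem for 1-forms, the Hodge dual has degree $n-1$. The zero
set of a harmonic form has dimension at most $n-2$ \cite{bar}, so it
carries no cohomology in that degree, cf.\ \cite{volkov}. In our
problem the Hodge dual has degree one, and the dimension of $Z$ is of
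no help.

Instead we use Yomdin's quantitative Sard theorem. The critical values
of finitely many local primitives of $\eta$ can be covered by $N$
intervals of length $\delta$, where $N$ grows more slowly than any
power of $1/\delta$. It follows that every loop close to $Z$ is
homologous to a sum of classes of size $O(N)$ with periods at most
$N\delta$. These periods need not vanish, and we have no bound on the
number of summands. However the classes lie in a fixed lattice, of
rank $b$ say. Cramer's rule then bounds the period of a fixed class by
$O(N^b\delta)$, which tends to zero.

For Theorem C we embed an arbitrary flow in a divergence free flow, by
adding two saddle directions. This reduces both parts to questions
about gradient vector fields.

\section{Proof of Theorem B (exactness)}
\label{sec:exact}

In this section $\eta$ is a closed 1-form on an arbitrary manifold of
dimension $n$, vanishing on a nonempty compact set $Z$. We will use
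the following special case of the main result of \cite{yomdin}.

\begin{theorem}[Yomdin]
\label{thm:yomdin}
Let $f$ be a real valued $C^k$ function defined near a closed ball in
$\R^n$. There is a constant $C$ such that for each $\delta\in(0,1)$,
the values of $f$ at its critical points in the ball can be covered by
at most $C\delta^{-n/k}$ open intervals of length $\delta$.
\end{theorem}

\subsection{Loops and cyclic words}

Choose a Riemannian metric, and cover $Z$ by finitely many small
geodesically convex open balls $B_1,\ldots,B_m$. We may assume that
$\overline{B_i}$ lies in a closed coordinate ball near which
$\eta=df_i$. Let $Y:=\bigcup_iB_i$.

All nonempty intersections of the $B_i$ are contractible. Hence
$H_1(Y;\Z)$ is finitely generated, and $B_i\cup B_j$ is simply
connected whenever $B_i\cap B_j\neq\emptyset$. Choose closed 1-forms
$\theta_1,\ldots,\theta_b$ on $Y$ whose periods identify $H_1(Y;\Z)$
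modulo torsion with $\Z^b$. By the {\bf class} of a loop in $Y$ we
mean its image in $\Z^b$. The periods of $\eta$ define a linear map
\[
\xi:\R^b\longrightarrow\R.
\]
If $b=0$ then $\eta$ is exact on $Y$, so assume $b\ge1$. We give
$\R^b$ the sup norm.

Fix a point $y_i\in B_i$ for each $i$. Whenever $B_i\cap
B_j\neq\emptyset$, fix a smooth path $\gamma_{ij}$ from $y_i$ to $y_j$
in $B_i\cup B_j$. A {\bf cyclic word} is a sequence
$(i_1,\ldots,i_\ell)$, indexed mod $\ell$, with $B_{i_s}\cap
B_{i_{s+1}}\neq\emptyset$ for all $s$. Let
$[i_1,\ldots,i_\ell]\in\Z^b$ denote the class of the concatenation of
the paths $\gamma_{i_si_{s+1}}$. Its coordinates are sums of $\ell$ of
the finitely many numbers $\int_{\gamma_{ij}}\theta_q$. So there is a
constant $C_0\ge 1$ with
\begin{equation}
\label{eqn:norm}
\big|[i_1,\ldots,i_\ell]\big|\le C_0\ell.
\end{equation}
If a letter occurs twice, we can split the word there into two shorter
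cyclic words, and its class is the sum of their classes.

\begin{lemma}
\label{lem:words}
Let $x_s\in B_{i_s}\cap B_{i_{s+1}}$ for each $s$ mod $\ell$. Any loop
obtained by joining $x_{s-1}$ to $x_s$ inside $B_{i_s}$ for each $s$
has class $[i_1,\ldots,i_\ell]$. Consequently
\begin{equation}
\label{eqn:period}
\xi[i_1,\ldots,i_\ell]=\sum_s\big(f_{i_s}(x_s)-f_{i_s}(x_{s-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $B_{i_s}\cup B_{i_{s+1}}$ is simply connected,
$\gamma_{i_si_{s+1}}$ is homotopic rel endpoints to a path from
$y_{i_s}$ to $x_s$ in $B_{i_s}$, followed by a path from $x_s$ to
$y_{i_{s+1}}$ in $B_{i_{s+1}}$. The first assertion now follows
because each $B_i$ is simply connected. Integrating $\eta$ over such a
loop gives \eqref{eqn:period}.
\end{proof}

\subsection{Small classes with small periods}

\begin{lemma}
\label{lem:small}
For each $k\ge1$ there is a constant $C_k$ with the following property.
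For each $\delta\in(0,1)$ there are an integer $1\le N\le
C_k\delta^{-n/k}$ and an open set $W$ with $Z\subset W\subset Y$, such
that the class of every loop in $W$ is a sum of vectors $e'\in\Z^b$
satisfying
\begin{equation}
\label{eqn:small}
|e'|\le C_0N,\qquad |\xi(e')|\le N\delta.
\end{equation}
\end{lemma}

\begin{proof}
Every point of $Z\cap B_i$ is a critical point of $f_i$. By
Theorem~\ref{thm:yomdin}, we can cover each set $f_i(Z\cap B_i)$ by
open intervals $I_{i,a}$ of length $\delta$, so that the total number
$N$ of pairs $(i,a)$ is at most $C_k\delta^{-n/k}$. Define
\[
W_{i,a}:=B_i\cap f_i^{-1}(I_{i,a}),\qquad W:=\bigcup_{i,a}W_{i,a}.
\]
Then $W$ is an open neighborhood of $Z$ in $Y$.

Let us call a cyclic sequence of pairs $(i_s,a_s)$ a {\bf walk} if
consecutive sets $W_{i_s,a_s}$ intersect. The class of a walk is the
class of the cyclic word $(i_s)$. A loop in $W$ can be divided into
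arcs each lying in one of the sets $W_{i,a}$. By
Lemma~\ref{lem:words}, its class is the class of the resulting walk.
Splitting this walk repeatedly at pairs which occur twice, we write
its class as a sum of classes of walks in which no pair is repeated.

Such a walk has length $\ell\le N$, so its class satisfies the first
inequality in \eqref{eqn:small}, by \eqref{eqn:norm}. For the second,
choose $x_s\in W_{i_s,a_s}\cap W_{i_{s+1},a_{s+1}}$. Then
$f_{i_s}(x_{s-1})$ and $f_{i_s}(x_s)$ both lie in $I_{i_s,a_s}$. So
each of the $\ell$ terms in \eqref{eqn:period} has absolute value at
most $\delta$.
\end{proof}

The sets $W_{i,a}$ may be disconnected, so the vectors $e'$ need not be
represented by loops in $W$. This will not matter.

\begin{lemma}
\label{lem:cramer}
Let $R\ge1$ and $\tau>0$. Suppose that $e\in\Z^b$ is a rational linear
combination of vectors $e'\in\Z^b$ with $|e'|\le R$ and
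$|\xi(e')|\le\tau$. Then
\[
|\xi(e)|\le b\cdot b!\cdot|e|\,R^{b-1}\tau.
\]
\end{lemma}

\begin{proof}
We may assume $e\ne0$. Write $e=\sum_{j=1}^qc_je_j$, where
$e_1,\ldots,e_q$ are linearly independent vectors of the given kind, so
that $q\le b$. Some $q\times q$ minor of the matrix with columns
$e_j$ is nonzero. Being an integer, it has absolute value at least
one. Cramer's rule, applied to the corresponding $q$ coordinates,
gives $|c_j|\le q!\,|e|\,R^{q-1}$. Now apply $\xi$.
\end{proof}

\subsection{Passing to the limit}

For an open set $W$ with $Z\subset W\subset Y$, let $V(W)\subset\Q^b$
be the span of the classes of loops in $W$. Choose $W_0$ so that
$V(W_0)$ has the smallest possible dimension. For any $W$ we then have
$V(W\cap W_0)=V(W_0)$, and hence
\begin{equation}
\label{eqn:stable}
V(W_0)\subset V(W).
\end{equation}

Let $e$ be the class of a loop in $W_0$. Fix $k>nb$. Given
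$\delta\in(0,1)$, let $N$ and $W$ be as in Lemma~\ref{lem:small}. By
\eqref{eqn:stable}, $e$ is a rational linear combination of vectors
satisfying \eqref{eqn:small}. Lemma~\ref{lem:cramer} gives
\[
|\xi(e)|\le b\cdot b!\cdot|e|\,C_0^{b-1}N^b\delta
\le b\cdot b!\cdot|e|\,C_0^{b-1}C_k^b\,\delta^{1-nb/k}.
\]
Since $e$ does not depend on $\delta$, we can let $\delta\to0$ and
conclude that $\xi(e)=0$. Thus $\eta$ has no periods on $W_0$, so it
is exact there. This proves Theorem B.

\section{Proof of Theorem A (characterization)}
\label{sec:char}

We return to the setting of \S\ref{sec:intro}, and prove that
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a).

\subsection{Finding transversals}

The next two lemmas adapt an argument of Tischler \cite{tischler}.

\begin{lemma}
\label{lem:open}
The subspace $H_Z$ is spanned by integral classes, and $\mc{C}$ is an
open convex cone in $H_Z$, possibly empty. In particular the rational
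classes are dense in $\mc{C}$.
\end{lemma}

\begin{proof}
The kernel of $H^1(M;\R)\to H^1(W;\R)$ grows as the neighborhood $W$ of
$Z$ shrinks, so it equals $H_Z$ for some $W$. This kernel is the
annihilator of the image of $H_1(W;\Z)$, and is therefore spanned by
integral classes.

By Theorem B we have $\mc{C}\subset H_Z$. A positive linear
combination of metrics is a metric, so $\mc{C}$ is a convex cone. To
see that it is open, choose closed forms $\theta_1,\ldots,\theta_q$
representing a basis of $H_Z$. Each is exact on $W$. After
subtracting the differential of a cutoff of a primitive, we may assume
that they all vanish on an open neighborhood $W'$ of $Z$. If $\eta$ is
a dual form on $M$, then $\eta(v)$ has a positive lower bound on the
compact set $M\setminus W'$. So for small $t_1,\ldots,t_q$, the form
$\eta+\sum_jt_j\theta_j$ is positive on $v$ outside of $Z$, and it
equals $\eta$ on $W'$. By Lemma~\ref{lem:glue} it is a dual form.
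\end{proof}

\begin{lemma}
\label{lem:level}
Suppose there is a closed 1-form $\eta$ on $M$ with rational periods,
such that $\eta=0$ on $Z$ and $\eta(v)>0$ on $M\setminus Z$. Then
$\omega$ is transitive, and a positive multiple of $[\eta]$ is
Poincar\'e dual to a transversal.
\end{lemma}

\begin{proof}
A positive multiple of $\eta$ is $dF$ for a map $F:M\to\R/\Z$. The
critical set of $F$ is $Z$. So every nonempty regular level set of $F$
avoids $Z$, and is a transversal Poincar\'e dual to $[dF]$. Let $x\in
M\setminus Z$. The function $t\mapsto F(\Phi_t(x))$ has positive
derivative, so by Sard's theorem some $\Phi_t(x)$ lies on a regular
level set $S$. Then $\Phi_{-t}(S)$ is a transversal through $x$.
\end{proof}

If (a) holds, then $\omega$ is certainly locally intrinsically
harmonic, and $\mc{C}$ is nonempty by Lemma~\ref{lem:star}.
Lemma~\ref{lem:open} provides a dual form with rational periods, and
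Lemma~\ref{lem:level} shows that $\omega$ is transitive. This proves
(a)$\Rightarrow$(b).

\subsection{Transversals and measures}
\label{sec:sigma}

Let $S$ be a transversal. For small $\epsilon>0$, the map
$(y,t)\mapsto\Phi_t(y)$ embeds $S\times(-\epsilon,\epsilon)$ as an open
subset of $M\setminus Z$. Choose a function $\kappa\ge0$ with compact
support in $(-\epsilon,\epsilon)$, with $\kappa(0)>0$ and
$\int\kappa=1$. Define
\[
\sigma_S:=\kappa(t)\,dt,
\]
extended by zero to $M$. This is a closed form, Poincar\'e dual to
$S$, with compact support in $M\setminus Z$. The function
$\sigma_S(v)$ is nonnegative, and is positive on $S$.

Suppose that $\omega$ is transitive, and let $\mu$ be a nonzero
positive Radon measure on $M\setminus Z$. Take a transversal $S$
through a point of the support of $\mu$. Then
$\int\sigma_S(v)\,d\mu>0$, so $\mu$ is not null-homologous. This
proves (b)$\Rightarrow$(c).

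\subsection{Extending the metric}

Assume (c), and let $\eta_0=h_0v$ be any dual form on a neighborhood
$U$ of $Z$. By Theorem B, after shrinking $U$ we can write
$\eta_0=df$. Choose an open neighborhood $U'$ of $Z$ with
$\overline{U'}\subset U$, and a function $\chi$ with compact support in
$U$ which equals $1$ near $\overline{U'}$. Define
\[
\alpha:=d(\chi f),\qquad K:=M\setminus U'.
\]
Then $\alpha$ is a closed form on $M$ which equals $\eta_0$ near
$\overline{U'}$. In particular
\begin{equation}
\label{eqn:positive}
\alpha(v)>0\quad\mbox{on }\overline{U'}\setminus Z.
\end{equation}
If $K$ is empty there is nothing to prove, so assume it is not. Let
$W_j$ be the open $1/j$-neighborhood of $Z$ in some fixed metric, where
$j$ is large enough that $W_j\subset U'$. (If $Z$ is empty, we take
$U$, $U'$ and $W_j$ to be empty and $\alpha=0$.) Let $E_j$ be the
space of closed 1-forms on $M$ which vanish on $W_j$.

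\begin{lemma}
\label{lem:HB}
For some $j$ there exists $\theta\in E_j$ with $(\alpha+\theta)(v)>0$
on $M\setminus W_j$.
\end{lemma}

\begin{proof}
Suppose not. Consider the convex cone
\[
P_j:=\big\{(s\alpha+\theta)(v)|_{M\setminus W_j}\;:\;s\ge0,\;\theta\in
E_j\big\}\subset C^0(M\setminus W_j).
\]
It contains no strictly positive function. For if it did, then by
compactness we could increase $s$ slightly, so that $s>0$, and then
divide by $s$. The strictly positive functions form an open convex
cone. By the Hahn--Banach and Riesz theorems, there is a nonzero
finite positive measure $\mu_j$ on $M\setminus W_j$ which is
nonpositive on $P_j$. As $E_j$ is a vector space, this means that
\begin{equation}
\label{eqn:muj}
\int\alpha(v)\,d\mu_j\le0,\qquad
\int\theta(v)\,d\mu_j=0\quad\mbox{for all }\theta\in E_j.
\end{equation}

We need to show that the mass of $\mu_j$ does not all escape into $Z$.
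With $C:=\max_M|\alpha(v)|$, the first part of \eqref{eqn:muj} gives
\begin{equation}
\label{eqn:energy}
\int_{U'}\alpha(v)\,d\mu_j\le-\int_K\alpha(v)\,d\mu_j\le C\mu_j(K).
\end{equation}
By \eqref{eqn:positive} and \eqref{eqn:energy}, $\mu_j(K)=0$ would
force $\mu_j=0$. So we can normalize $\mu_j$ to have $\mu_j(K)=1$. If
$L\subset M\setminus Z$ is compact, then $\alpha(v)$ has a positive
lower bound on $L\cap\overline{U'}$, so \eqref{eqn:energy} bounds
$\mu_j(L)$ independently of $j$. Hence a subsequence of the $\mu_j$
converges, on continuous functions with compact support, to a positive
Radon measure $\mu$ on $M\setminus Z$. Since $K$ is a compact subset
of $M\setminus Z$, we have $\mu(K)\ge1$.

A closed 1-form $\theta$ with compact support in $M\setminus Z$ belongs
to $E_j$ for all large $j$. By \eqref{eqn:muj},
$\int\theta(v)\,d\mu=0$. Thus $\mu$ is a null-homologous measure,
contradicting (c).
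\end{proof}

Let $\eta:=\alpha+\theta$ be as in Lemma~\ref{lem:HB}. Then
$\eta=h_0v$ on $W_j$, and $\eta(v)>0$ on all of $M\setminus Z$. By
Lemma~\ref{lem:glue}, $\eta=hv$ for a metric $h$ on $M$ which agrees
with $h_0$ near $Z$. By Lemma~\ref{lem:star}, this proves (a), and
also the last sentence of Theorem A.

\subsection{The cone of Hodge duals}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Let $\mc{D}\subset H_Z$ be the convex cone spanned by the classes
$[\sigma_S]$ of \S\ref{sec:sigma}. By Lemma~\ref{lem:level}, every
rational class in $\mc{C}$ lies in $\mc{D}$. By Lemma~\ref{lem:open},
$\mc{C}$ is the convex hull of its rational points. So
$\mc{C}\subset\mc{D}$.

If $\eta$ is a dual form and $S$ is a transversal, then
$t\eta+\sigma_S$ is a dual form for every $t>0$, by
Lemma~\ref{lem:glue}. So $\mc{D}\subset\overline{\mc{C}}$. An open
convex set is the interior of its closure, and hence $\mc{C}$ is the
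interior of $\mc{D}$. For the last sentence, apply
Lemma~\ref{lem:star} to a dual form with rational periods.
\end{proof}

\begin{remark}
We have not used the fact that $v$ is divergence free. So the
arguments of this section also decide when an arbitrary vector field
which has a dual form near its zero set has one on all of $M$.
\end{remark}

\section{Proof of Theorem C (counterexamples)}
\label{sec:examples}

\subsection{Making a flow divergence free}
\label{sec:product}

Realize $\Sigma$ as a double cover of the torus $\C/(\Z+i\Z)$, with two
ramification points $p_1,p_2$. Let $a$ be the real part of the
pullback of the standard holomorphic 1-form. Then $a$ is harmonic, has
integer periods, and vanishes only at $p_1$ and $p_2$. Near each $p_i$
there is a holomorphic coordinate $x+iy$ in which $a=d(xy)$. Let $D$
be the union of two small open coordinate discs. Choose a conformal
metric on $\Sigma$ which is $dx^2+dy^2$ on $D$. The vector field
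$a^\sharp$ corresponding to $a$ is then divergence free. Choose a
vector field $w$ on $\Sigma$ with
\[
w=\tfrac12(x\partial_x+y\partial_y)\quad\mbox{on }D,
\]
and let $\rho:=\dv w$. Note that $\rho=1$ on $D$.

Now let $u$ be any vector field on a closed connected oriented
Riemannian manifold $X$. On $M=\Sigma\times X$, with the product volume
form $\Omega$, define
\begin{equation}
\label{eqn:v}
v:=a^\sharp+\epsilon\big(\rho\,u-(\dv u)\,w\big),\qquad
\omega:=\iota_v\Omega.
\end{equation}
We have $\dv v=\epsilon(\rho\dv u-(\dv u)\rho)=0$, so $\omega$ is
closed. On $D\times X$, where $a=y\,dx+x\,dy$, we can write
\begin{equation}
\label{eqn:model}
v=Aa+\epsilon u,\qquad
A:=\begin{pmatrix}1&c\\c&1\end{pmatrix},\qquad
c:=-\frac{\epsilon}{2}\dv u.
\end{equation}
Here $A$ is regarded as a map from covectors to vectors on $D$. Fix
$\epsilon>0$ so small that $|c|<1$, and that $a(v)$ has a positive
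lower bound on $(\Sigma\setminus D)\times X$. Then $A$ is positive
definite, the zero set of $v$ is
\[
Z=\{p_1,p_2\}\times u^{-1}(0),
\]
and $v$ restricts to $\epsilon u$ on $\{p_1\}\times X$.

\begin{lemma}
\label{lem:product}
\begin{description}
\item{(a)} If $u$ has a dual form on an open set $O\subset X$, then $v$
has a dual form on $D\times O$. If $O=X$, then $v$ has a dual form on
$M$.
\item{(b)} If $v$ has a dual form on $M$, then $u$ has a dual form on
$X$.
\item{(c)} Suppose there is a function $F:X\to\R$ with $dF=0$ on
$u^{-1}(0)$ and $dF(u)>0$ elsewhere. Then $\omega$ is transitive.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $\beta=h_Xu$ be a dual form on $O$. For any positive integer
$m$, the closed form $\eta=ma+\beta$ satisfies $\eta=hv$ on $D\times
O$, where $h=mA^{-1}\oplus\epsilon^{-1}h_X$. This is immediate from
\eqref{eqn:model}. If $O=X$ and $m$ is large, then also
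\[
\eta(v)=m\,a(v)+\epsilon\rho\,\beta(u)>0\quad\mbox{on
}(\Sigma\setminus D)\times X,
\]
so Lemma~\ref{lem:glue} applies.

(b) Restrict the form and the metric to $\{p_1\}\times X$, to which
$v$ is tangent.

(c) The form $\eta=ma+dF$ has integer periods and vanishes on $Z$. On
$D\times X$ we have $\eta(v)=m\,a(Aa)+\epsilon\,dF(u)$, which is
positive outside of $Z$. On the rest of $M$, $\eta(v)>0$ for $m$
large. Now apply Lemma~\ref{lem:level}.
\end{proof}

\subsection{Harmonicity near each point is not enough}

We prove Theorem C(a). Let $X=T^2$, with coordinates $z\in\R/4\Z$ and
$t\in\R/\Z$. We will take
\[
u=\phi(z)\,\partial_z+\psi(z)\,\partial_t,
\]
arranged so that $u$ is nearly tangent to a sequence of circles
converging to a circle of zeroes.

Choose smooth functions $\kappa_0,\kappa_1:\R\to[0,1]$ of period one,
with $\kappa_0(0)=1$, with $\kappa_1$ not identically zero, and with
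$\kappa_0\kappa_1=0$. For $0<z\le\frac12$ define
\[
\begin{split}
\phi(z)&:=e^{-1/z}\big(1-\kappa_0(1/z)\big)+e^{-1/z^2}\kappa_0(1/z),\\
\lambda(z)&:=e^{-1/z}\kappa_1(1/z),\qquad\qquad
\psi(z):=\int_0^z\lambda\phi.
\end{split}
\]
All derivatives of these functions tend to zero as $z\to0$. Extend
them smoothly to $[-\frac12,\frac12]$ by making $\phi$ odd and setting
$\lambda=\psi=0$ for $z\le0$. Then extend $\phi$ and $\psi$ to the
whole circle, so that $\phi>0$ on $(0,2)$, $\phi<0$ on $(-2,0)$, and
$\psi=0$ outside of $(0,1)$. The zero set of $u$ consists of the two
circles $z=0$ and $z=2$. Define $\omega$ by \eqref{eqn:v}.

The function $F=-\cos(\pi z/2)$ satisfies the hypothesis of
Lemma~\ref{lem:product}(c). So $\omega$ is transitive.

Next we check that $v$ has a dual form near each point. Away from $Z$
this is clear from a flow box. At points of $Z$, by
Lemma~\ref{lem:product}(a), it is enough to find a dual form for $u$
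near each of its zeroes. Near $z=2$ we can use $\phi\,dz$ and the flat
metric. Near a point $(0,t_0)$, consider
\[
\beta:=\phi\,dz+d\big((t-t_0)\psi\big)
=\big(1+(t-t_0)\lambda\big)\phi\,dz+\psi\,dt.
\]
This form is closed, and $\beta=h_Xu$ for
\[
h_X=\big(1+(t-t_0)\lambda\big)\,dz^2+dt^2,
\]
which is a smooth metric near $(0,t_0)$.

Finally, suppose that $\omega$ is intrinsically harmonic. By
Lemma~\ref{lem:product}(b), there is a closed form $\beta=h_Xu$ on all
of $T^2$. It vanishes on the circle $z=0$, so its integral over every
circle $z=\mbox{const}$ is zero. On the other hand, for an integer
$j\ge2$ we have $\phi(1/j)=e^{-j^2}$, while
\[
\psi(1/j)=\int_j^\infty e^{-2s}\kappa_1(s)\,\frac{ds}{s^2}
\ge\frac{e^{-2(j+1)}}{(j+1)^2}\int_0^1\kappa_1.
\]
Thus $\phi(1/j)/\psi(1/j)\to0$. So for $j$ large,
\[
\beta(\partial_t)=\psi\,h_X(\partial_t,\partial_t)
+\phi\,h_X(\partial_z,\partial_t)>0
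\]
at every point of the circle $z=1/j$. This contradiction proves
Theorem C(a).

\subsection{Finite differentiability is not enough}

We prove Theorem C(b). Whitney \cite{whitney} showed that for each
$d\ge2$, there is a $C^{d-1}$ function on $\R^d$ which is not constant
along an arc of critical points. Take $d=r+3$. After normalizing, we
have a $C^{r+2}$ function $f$ and a continuous path
$\gamma:[0,1]\to\R^d$ with
\[
df=0\mbox{ along }\gamma,\qquad f(\gamma(0))=0,\qquad f(\gamma(1))=1.
\]
We first close up $\gamma$ to a loop of zeroes of a closed 1-form.

Choose a smooth function $\tau:\R\to[0,1]$ which is $0$ on
$(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and let
$G:=\tau\circ f$. Identify $\R^d$ with an open ball in $T^d$. Let
$\chi$ be a smooth function with compact support in this ball, equal to
$1$ on a smaller open ball $B$ containing $\gamma$. On
$T^d\times[0,2]$ define
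\[
F(x,t):=\chi(x)\Big(\tau(t)G(x)+\tau(t-1)\big(1-G(x)\big)\Big)
+\big(1-\chi(x)\big)\frac t2.
\]
Near $t=0$ we have $F=(1-\chi)t/2$, and near $t=2$ we have
$F=1+(1-\chi)(t-2)/2$. So $\beta:=dF$ is a closed $C^{r+1}$ form on
the torus $X:=T^d\times\R/2\Z$, which has dimension $r+4$.

The form $\beta$ vanishes on each of the sets
\[
\{\gamma(0)\}\times[0,1],\qquad\gamma\times\{1\},\qquad
\{\gamma(1)\}\times[1,2],\qquad B\times\{0\}.
\]
Indeed $F=G$ near the second set, and $F$ is locally constant near the
other three. Their union contains a continuous loop $L\subset
B\times\R/2\Z$ which goes once around the last factor.

Let $u$ be the vector field corresponding to $\beta$ in the flat
metric. If $x_0$ is outside the support of $\chi$, then
$u=\frac12\partial_t$ near the circle $L':=\{x_0\}\times\R/2\Z$. So
$L'$ is a closed orbit of $u$, and it is homologous to $L$.

Now define $v$ and $\omega$ by \eqref{eqn:v}. They are of class $C^r$,
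and so is the matrix $A$. The proofs of Lemmas~\ref{lem:product}(a),
\ref{lem:glue} and \ref{lem:star} produce a $C^r$ metric on
$\Sigma\times X$ for which $\omega=*(ma+\beta)$, with $m$ large. Thus
$\omega$ is closed and coclosed.

Suppose that a transversal $S$ passes through a point of the closed
orbit $\{p_1\}\times L'$. All intersections of $S$ with this orbit are
positive, so the intersection number is positive. But $S$ is disjoint
from $Z$, and $Z$ contains the homologous loop $\{p_1\}\times L$. So
the intersection number is zero. This contradiction shows that
$\omega$ is not transitive, and proves Theorem C(b).

\section{Conclusion}
\label{sec:conclusion}

Theorem A and \cite{volkov} together reduce Calabi's problem in degrees
$1$ and $n-1$ to a neighborhood of the zero set. We mention some
questions which we have not answered.

\paragraph{The local condition.}
As in \cite{volkov}, we have no explicit test for harmonicity near a
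degenerate zero set. Theorem C(a) shows that in degree $n-1$, such a
test cannot be formulated only in terms of the germs of $\omega$ at its
zeroes. We do not know whether there is a similar example in degree
one, or a real analytic example in degree $n-1$.

\paragraph{Differentiability.}
The proof of Theorem B uses only that the local primitives are of class
$C^k$ with $k>nb$, where $b$ is the first Betti number of the
neighborhood $Y$. Theorem C(b) shows that the number of derivatives
needed in Theorem A must grow at least linearly with $n$. We have not
determined the optimal number.

\paragraph{Other degrees.}
Our arguments use the fact that at a point where $\omega\ne0$, the
possible Hodge duals of $\omega$ fill an open half-space. This fails
in degrees $2,\ldots,n-2$, and our results say nothing about those
degrees.

\appendix

\section{The linear algebra of the Hodge star}
\label{app:linear}

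Both constructions below are given by pointwise formulas and smooth
cutoff functions, so they preserve the class $C^r$.

\begin{proof}[Proof of Lemma~\ref{lem:star}]
For a 1-form $\eta$ and a metric $g$ we have
$*_g\eta=\iota_{g^{-1}\eta}\operatorname{vol}_g$. If $g=\lambda h$ for
a positive function $\lambda$, it follows that
\[
*_g(hv)=\lambda^{n/2-1}\,\iota_v\operatorname{vol}_h.
\]
Given $h$, define $\lambda$ by
$\lambda^{n/2-1}\operatorname{vol}_h=\Omega$, which is possible since
$n\neq2$. Then $*_g(hv)=\omega$. The inverse of the map $h\mapsto g$
is $g\mapsto(\Omega/\operatorname{vol}_g)\,g$. Finally
$*_g\omega=(-1)^{n-1}hv$, so $\omega$ is coclosed for $g$ if and only if
$hv$ is closed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
On $M\setminus Z$, let $\pi$ be the projection of $TM$ onto $\ker\eta$
along $v$. Choose any metric $h'$, and define
\[
h_1:=\frac{\eta\otimes\eta}{\eta(v)}+h'(\pi\,\cdot,\pi\,\cdot).
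\]
This is a metric on $M\setminus Z$ with $h_1v=\eta$. Let
$\chi:M\to[0,1]$ equal $1$ near $Z$ and have support in an open set on
which $\eta=h_0v$. Then $h:=\chi h_0+(1-\chi)h_1$ has the required
properties.
\end{proof}

\end{document}
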